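# Modal expansions for time-harmonic Maxwell's equations in closed heterogeneous waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether an electromagnetic field in a closed waveguide is the sum of its modal series. The cross section is any bounded Lipschitz domain, and cut-off frequencies and Jordan chains are admitted. First, for permittivities and permeabilities of bounded variation, which include step index fillings, we prove that the modes form a Riesz basis with brackets in $\mathbf H_0(\operatorname{curl})$ and in the natural trace space. This gives a convergent modal series for the Calderón operator. Second, for materials which are only in $L^\infty$, we prove that the bracketed series of every field converges exponentially on each interior cross section. Third, we show that the brackets cannot be omitted. For a circular guide loaded with a dielectric tube of generic radii there is no Schauder basis of modes, and the ungrouped series of a field can diverge on every cross section.

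## 1 Introduction

Mode matching and modal transparent boundary conditions both rest on writing a field as a series of waveguide modes. Completeness of the modes does not justify this, because it gives no control of the coefficients. The question is whether the modal series itself converges.

### 1.1 Homogeneous waveguides

For constant materials the modes come from the Dirichlet and Neumann Laplacians of the cross section. The expansion then follows from the spectral theorem, see [7, Ch. 4].

### 1.2 Heterogeneous waveguides

For heterogeneous fillings the modal problem is not selfadjoint, and complex wavenumbers occur even without losses [19]. Completeness was proved by Keldysh's method in [4, 10, 13, 17]. Halla [12] extended it to $L^\infty$ materials and Lipschitz cross sections, away from cut-off frequencies. He also constructed the Calderón operator by a functional calculus, which avoids the modal series.

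The basis results known to us rely on rotational symmetry. Circular guides were studied in [3, 14]. For a coaxial step index fiber close to the homogeneous case, Halla obtained a Riesz basis without brackets (see [12, Section 1.2]).

Shestopalov and Smirnov [17] showed that the transversal components $(\mathbf E_T,\mathbf H_T)$ are in general not a Schauder basis of $\mathbf L^2\times\mathbf L^2$. In that norm the modes with wavenumbers $\pm\beta$ become asymptotically parallel even for a homogeneous filling. We work in the energy and trace norms, where this effect is absent.

### 1.3 Non-selfadjoint perturbations

We write the modal problem as a bounded perturbation of a selfadjoint operator whose counting function grows like $r^2$. The Markus–Matsaev theorem on bases with brackets [15, §6] needs linear growth. For quadratic growth the general theory gives Abel–Lidskii summability only of order greater than one [1], whereas the physical factors $e^{i\beta z}$ have order one. Local subordination criteria [16, 18] need information on individual eigenspaces which is not available for rough materials.

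Our criterion, Theorem 4.2, uses only the trace norm of the perturbation on a dyadic spectral window. Its proof combines three known ideas:

- the choice of contours by lower bounds for determinants [15];
- comparison with an auxiliary dissipative operator through a characteristic function, as in the work of Naboko and Veselov [20];
- Hall's lemma on harmonic measure [11, Ch. 12].

The first order formulation in Section 3 is in the spirit of [2].

### 1.4 Results and structure of the article

Theorem 5.3 establishes the Riesz basis property with brackets for all materials of bounded variation, without symmetry or smallness assumptions. Corollary 5.4 gives the modal series of the Calderón operator. Theorem 5.2 proves exponential convergence of the modal series inside the guide for all $L^\infty$ materials. Theorem 6.1 shows that both theorems fail without brackets, already for a step index filling.

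Section 2 fixes the setting, and Section 3 treats the modal eigenvalue problem. Section 4 contains the resolvent estimates, Section 5 the expansion theorems, and Section 6 the counterexample. Trace spaces are discussed in Appendix A.

## 2 Setting

### 2.1 Geometry and parameters

Let $\Gamma\subset\mathbb R^2$ be a bounded Lipschitz domain of arbitrary topology, and let $z$ be the longitudinal variable. Throughout, $\epsilon,\mu\in L^\infty(\Gamma)$ are real with positive essential infimum, and $\omega\in\mathbb C\setminus\{0\}$. Unless stated otherwise, constants $C$ depend only on these data.

Extending $\epsilon,\mu$ by zero, we set
$$\rho(h):=h+\sup_{|\xi|\le h}\Big(\|\epsilon(\cdot+\xi)-\epsilon\|_{L^1(\mathbb R^2)}+\|\mu(\cdot+\xi)-\mu\|_{L^1(\mathbb R^2)}\Big).$$
We always have $\rho(h)\to0$ as $h\to0$. If $\epsilon,\mu\in BV(\Gamma)$, then their zero extensions lie in $BV(\mathbb R^2)$, and $\rho(h)\le Ch$. This case includes materials which are Lipschitz continuous on each of finitely many Lipschitz subdomains.

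### 2.2 The waveguide cross section

On $\Gamma$ we use $R(u_x,u_y):=(-u_y,u_x)$, $\operatorname{curl}\mathbf u:=\partial_xu_y-\partial_yu_x$ and $\operatorname{Curl}u:=-R\nabla u$. Since $\operatorname{curl}R=\operatorname{div}$, the rotation $R$ maps $\mathbf H(\operatorname{div})$ onto $\mathbf H(\operatorname{curl})$ and $\mathbf H_0(\operatorname{div})$ onto $\mathbf H_0(\operatorname{curl})$. An element of $H^1$, $\mathbf H(\operatorname{curl})$ or $\mathbf H(\operatorname{div})$ satisfies the homogeneous boundary condition exactly when its zero extension lies in the corresponding space on $\mathbb R^2$. The three-dimensional curl is
$$\operatorname{curl}_3(\mathbf U_T,U_N)=(\operatorname{Curl}U_N+R\partial_z\mathbf U_T,\ \operatorname{curl}\mathbf U_T).\tag{2.1}$$

### 2.3 Maxwell fields

**Definition 2.1.** A *field* on an open interval $I$ is a pair $\mathcal E=(\mathbf E_T,E_N)$, $\mathcal H=(\mathbf H_T,H_N)$, square integrable on $\Gamma\times J$ for all compact $J\subset I$, such that
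$$\operatorname{curl}_3\mathcal H=-i\omega\epsilon\mathcal E\ \text{ in }\Gamma\times I,\qquad \operatorname{curl}_3\mathcal E=i\omega\mu\mathcal H\ \text{ in }\mathbb R^2\times I .$$
In the second equation both sides are extended by zero, which expresses that the wall is a perfect conductor. We write $U=(\mathbf E_T,E_N,\mathbf H_T,H_N)$.

## 3 The modal eigenvalue problem

### 3.1 A first order system

Let $\mathbf L$ be $L^2(\Gamma)^6$ with the norm $\|U\|^2=\int_\Gamma\epsilon|\mathcal E|^2+\mu|\mathcal H|^2$. Define
$$AU:=\big(\nabla E_N,\,-\epsilon^{-1}\operatorname{div}\epsilon\mathbf E_T,\ \nabla H_N,\,-\mu^{-1}\operatorname{div}\mu\mathbf H_T\big),\qquad BU:=i\omega(-\mu R\mathbf H_T,\,0,\ \epsilon R\mathbf E_T,\,0).$$
The domain of $A$ is given by $E_N\in H^1_0$, $\epsilon\mathbf E_T\in\mathbf H(\operatorname{div})$, $H_N\in H^1$ and $\mu\mathbf H_T\in\mathbf H_0(\operatorname{div})$. Each of the two blocks of $A$ consists of a gradient and its adjoint, so $A$ is selfadjoint. The operator $B$ is bounded.

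The longitudinal Maxwell equations define the closed subspace
$$X:=\{U\in\mathbf L:\ \mathbf E_T\in\mathbf H_0(\operatorname{curl}),\ \operatorname{curl}\mathbf E_T=i\omega\mu H_N,\ \operatorname{curl}\mathbf H_T=-i\omega\epsilon E_N\}.$$
The map $U\mapsto(\mathbf E_T,\mathbf H_T)$ identifies $X$ with $\mathbf H_0(\operatorname{curl})\times\mathbf H(\operatorname{curl})$, with equivalent norms.

Taking the curl of the transversal components of $(A+B)U$ shows that
$$(A+B)\operatorname{dom}A\subset X.\tag{3.1}$$
Let $D$ be the restriction of $A+B$ to $\operatorname{dom}A\cap X$, regarded as an operator in $X$. The unitary reflection $\sigma U:=(\mathbf E_T,-E_N,-\mathbf H_T,H_N)$ preserves $X$ and anticommutes with $A$, $B$ and $D$.

### 3.2 The spectrum

Let $(\kappa_j^2,\varphi_j)$ be the eigenpairs of $-\epsilon^{-1}\operatorname{div}\epsilon\nabla$ with Dirichlet condition. Let $(\tilde\kappa_k^2,\psi_k)$ be those of $-\mu^{-1}\operatorname{div}\mu\nabla$ with Neumann condition. The eigenfunctions are taken real and orthonormal for the weights $\epsilon$ and $\mu$ respectively. The positive spectrum of $A$ consists of the positive numbers $\kappa_j,\tilde\kappa_k$, with orthonormal eigenvectors
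$$2^{-1/2}(\nabla\varphi_j/\kappa_j,\varphi_j,0,0),\qquad 2^{-1/2}(0,0,\nabla\psi_k/\tilde\kappa_k,\psi_k).\tag{3.2}$$

Both scalar operators generate symmetric Markov semigroups. By Nash's inequality, their norms from $L^2$ to $L^\infty$ are at most $Ct^{-1/2}$ for $t\le1$ [9, Section 2.4]. With $t=\kappa^{-2}$ this gives
$$\sum_{\kappa_j\le4\kappa}|\varphi_j|^2+\sum_{\tilde\kappa_k\le4\kappa}|\psi_k|^2\le C\kappa^2\quad\text{a.e. in }\Gamma,\qquad\kappa\ge1.\tag{3.3}$$
In particular, $A$ has at most $C\kappa^2$ eigenvalues in $(0,4\kappa]$.

**Lemma 3.1.** *If $\lambda\ne0$ and $A+B-\lambda$ is invertible, then $D-\lambda$ is invertible and its inverse is the restriction of $(A+B-\lambda)^{-1}$. The resolvent of $D$ is compact. Each eigenvalue $\lambda$ of $D$ has algebraic multiplicity at most $C(1+|\lambda|)^3$.*

*Proof.* If $(A+B-\lambda)U=F\in X$, then $\lambda U=(A+B)U-F\in X$ by (3.1). This proves the first claim, which applies in particular for $|\operatorname{Im}\lambda|>\|B\|$.

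Let $\Pi_0$ be the orthogonal projection onto $\ker A$. By the eigenvalue count, $(1-\Pi_0)(A-i)^{-1}$ lies in the Schatten class $\mathcal S_3$.

By [8, Thm. 4.6], each $\mathbf u\in\mathbf H(\operatorname{curl})$ splits as $\mathbf u=\mathbf v+\nabla p$, with $\mathbf v,p$ of class $H^1$ depending linearly and boundedly on $\mathbf u$. The same holds for $\mathbf H_0(\operatorname{curl})$ and $H^1_0$. Apply this to $\mathbf E_T$ and $\mathbf H_T$. The gradient parts lie in $\operatorname{ran}A$, so $\Pi_0$ annihilates them. Hence $\Pi_0|_{\operatorname{dom}D}$ factors through the embedding $H^1\hookrightarrow L^2$, which is in $\mathcal S_3$.

Thus the resolvent of $D$ is in $\mathcal S_3$, and Weyl's inequality gives the multiplicity bound. ∎

### 3.3 Fields and reciprocity

**Lemma 3.2.** *Let $U$ be a field on $I$, let $\chi\in C_c^\infty(I)$, and put $U_\chi:=\int\chi(z)U(z)\,dz$. Then $U_\chi\in\operatorname{dom}D$ and $DU_\chi=-U_{\chi'}$. In particular, $U\in L^2_{\rm loc}(I;X)$.*

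*Proof.* By (2.1), the longitudinal Maxwell equations are the constraints defining $X$. The transversal ones read
$$\partial_z\mathbf E_T=\nabla E_N-i\omega\mu R\mathbf H_T,\qquad \partial_z\mathbf H_T=\nabla H_N+i\omega\epsilon R\mathbf E_T .$$
Taking divergences in Definition 2.1 gives
$$\epsilon\partial_zE_N=-\operatorname{div}\epsilon\mathbf E_T,\qquad \mu\partial_zH_N=-\operatorname{div}\mu\mathbf H_T .$$
We integrate these equations against $\chi$. Those derived from $\operatorname{curl}_3\mathcal E=i\omega\mu\mathcal H$ hold on $\mathbb R^2$, and so they supply the boundary conditions. The last claim follows by mollification, since $X$ is closed. ∎

Conversely, if $V$ is a root vector of $D$ with eigenvalue $\lambda=i\beta$, then $e^{zD}V$ is a field. It equals $e^{i\beta z}$ times a polynomial in $z$. These fields are the *modes* with wavenumber $\beta$.

For $r>0$, let $P_r$ be the sum of the Riesz projections of $D$ over the finitely many eigenvalues with $|\operatorname{Re}\lambda|=|\operatorname{Im}\beta|<r$. For a field $U$, Lemma 3.2 gives $(P_rU)'=DP_rU$. So $P_rU$ is a finite sum of modes, namely the partial sum of the *modal series* of $U$.

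On $X$ we consider the bounded antisymmetric bilinear form
$$[U,U']:=\int_\Gamma R\mathbf E_T\cdot\mathbf H_T'-R\mathbf E_T'\cdot\mathbf H_T .$$

**Lemma 3.3.** *If $P^\lambda$ denotes the Riesz projection of $D$ at $\lambda$, then $[P^\lambda U,U']=[U,P^{-\lambda}U']$.*

*Proof.* For $U,U'\in\operatorname{dom}D$, integration by parts gives
$$[DU,U']=i\omega\int_\Gamma\epsilon(E_NE_N'-\mathbf E_T\cdot\mathbf E_T')+\mu(\mathbf H_T\cdot\mathbf H_T'-H_NH_N').$$
This is symmetric in $U,U'$, so $[DU,U']=-[U,DU']$. Hence $[(\zeta-D)^{-1}U,U']=[U,(\zeta+D)^{-1}U']$ on $X$. Now integrate in $\zeta$ around $\lambda$. ∎

## 4 Resolvent estimates

### 4.1 A minimum modulus estimate

The following is a form of Hall's lemma. Let $\Sigma:=\{3/4<\operatorname{Re}\lambda<3,\ \operatorname{Im}\lambda>0\}$ and $\lambda_0:=3/2+2i$.

**Lemma 4.1.** *Let $f$ be holomorphic in $\Sigma$ with $|f|\le1$, and let $t>0$. Let $O$ be the open set of those $x\in(1,2)$ for which $|f(x+iy)|<e^{-t}$ for some $y\in(0,1]$. Then $|O|\le Ct^{-1}\log(1/|f(\lambda_0)|)$ with an absolute constant $C$.*

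*Proof.* Cover a compact set $K\subset O$ by finitely many closed intervals $I_k\subset[1,2]$ with disjoint interiors, such that $|f|<e^{-t}$ on $I_k+iy_k$ for some $y_k\in(0,1]$. With the Green function $g$ of $\Sigma$, set
$$\Phi(\lambda):=\sum_k y_k^{-1}\int_{I_k}g(\lambda,x+iy_k)\,dx .$$
This function is continuous, is harmonic off the segments $I_k+iy_k$, and tends to zero on $\partial\Sigma$ and at infinity.

For $\lambda=\xi+i\eta$, comparison with the half-plane gives
$$g(\lambda,x+iy)\le\tfrac12\log\Big(1+\frac{4\eta y}{(x-\xi)^2+(y-\eta)^2}\Big).$$
Treating $y\in[\eta/2,2\eta]$ and the remaining $y$ separately, we get
$$\frac{g(\lambda,x+iy)}y\le\frac1\eta\log\Big(1+\frac{8\eta^2}{(x-\xi)^2}\Big)+\frac{2\eta}{(x-\xi)^2+\eta^2/4}.$$
The integral of the right-hand side over $x\in\mathbb R$ is an absolute constant $C_1$. Thus $\Phi\le C_1$.

By Hopf's lemma, $g(\lambda_0,x+iy)\ge cy$ on $[1,2]\times(0,1]$, so $\Phi(\lambda_0)\ge c|K|$. Finally, $-\log|f|-t\Phi/C_1$ is superharmonic off the segments. Its lower limits on the segments, on $\partial\Sigma$ and at infinity are non-negative. Hence it is non-negative at $\lambda_0$. ∎

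### 4.2 Bounded perturbations of selfadjoint operators

In this subsection $A$ and $B$ act in an arbitrary Hilbert space, and constants depend only on $b$.

**Theorem 4.2.** *Let $A$ be selfadjoint and $\|B\|\le b$ with $b\ge1$. Let $\kappa\ge10b$, and assume that $\Pi:=1_{[\kappa/2,4\kappa]}(A)$ has finite rank. Put*
$$d:=1+\frac{\|\Pi B\Pi\|_{\mathcal S_1}}{\kappa}+\frac{\operatorname{rank}\Pi}{\kappa^2},\qquad |u|_\kappa:=\|\Pi u\|+\kappa^{-1/2}\|u\|.$$
*Let $\theta\in(0,1)$. Then the following holds for all $r\in(\kappa,2\kappa)$ outside a set of measure at most $\theta\kappa$. The line $\lambda=r+iy$, $y\in\mathbb R$, lies in the resolvent sets of $A$ and $A+B$, and with $\Lambda:=e^{Cd/\theta}$,*
$$\|(A+B-\lambda)^{-1}\|\le\frac{\Lambda\kappa}{1+|y|},\tag{4.1}$$
$$\int_{\mathbb R}\big|\big\langle\big((A+B-\lambda)^{-1}-(A-\lambda)^{-1}\big)u,v\big\rangle\big|\,dy\le\Lambda\,|u|_\kappa|v|_\kappa .\tag{4.2}$$

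*Proof.* **Step 1: Reduction to finite dimensions.** We use block notation, with index $1$ for $\operatorname{ran}\Pi$ and index $2$ for $\ker\Pi$. Let $3\kappa/4<\operatorname{Re}\lambda<3\kappa$ and $y=\operatorname{Im}\lambda$, and write $G_j:=(A_j-\lambda)^{-1}$.

The distance from $\lambda$ to the spectrum of $A_2$ is at least $(\kappa+|y|)/5$. Hence $S:=(A_2+B_{22}-\lambda)^{-1}$ exists, and
$$\|S\|\le\frac{10}{\kappa+|y|},\qquad\|S-G_2\|\le\frac{C}{(\kappa+|y|)^2}.\tag{4.3}$$
Put $W:=B_{11}-B_{12}SB_{21}$ and $M:=A_1-\lambda+W$. Whenever $M$ is invertible,
$$(A+B-\lambda)^{-1}=\begin{pmatrix}M^{-1}&-M^{-1}B_{12}S\\-SB_{21}M^{-1}&S+SB_{21}M^{-1}B_{12}S\end{pmatrix}.\tag{4.4}$$
Since $\|W\|\le2b$, we have
$$\|M^{-1}\|\le2/|y|\qquad\text{for }|y|\ge4b.\tag{4.5}$$

Define $\alpha>0$ on $\operatorname{ran}\Pi$ by $\alpha^2:=|B_{11}|+|B_{11}^*|+10b^2/\kappa$. Then
$$\kappa^{-1}\le\alpha^2\le3b,\qquad\operatorname{tr}\alpha^2\le C\kappa d.$$
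The polar decomposition gives $|\langle B_{11}u,v\rangle|^2\le\langle|B_{11}|u,u\rangle\langle|B_{11}^*|v,v\rangle$. Together with (4.3), this yields $|\langle Wu,v\rangle|\le\|\alpha u\|\|\alpha v\|$. Therefore
$$\widetilde W:=\alpha^{-1}W\alpha^{-1}\ \text{ satisfies }\ \|\widetilde W\|\le1 .$$
We set $\widetilde M:=\alpha^{-1}M\alpha^{-1}$.

**Step 2: Bounding $\widetilde M^{-1}$ on most lines.** For $y\ge0$ we have $\operatorname{Im}\widetilde M=-y\alpha^{-2}+\operatorname{Im}\widetilde W\le1$. Hence $\|(\widetilde M-2i)^{-1}\|\le1$, and
$$\|(\widetilde M-2i)u\|^2=\|\widetilde Mu\|^2+4\|u\|^2-4\operatorname{Im}\langle\widetilde Mu,u\rangle\ge\|\widetilde Mu\|^2 .$$
So $\Theta:=\widetilde M(\widetilde M-2i)^{-1}$ is a contraction, holomorphic in $\lambda$ for $y>0$ and continuous up to $y=0$. As all its singular values are at most one,
$$\|\widetilde M^{-1}\|\le\|\Theta^{-1}\|\le|\det\Theta|^{-1}\qquad\text{whenever }\det\Theta\neq0 .$$

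We have $\Theta-1=2i\alpha(M-2i\alpha^2)^{-1}\alpha$ and $\operatorname{Im}(M-2i\alpha^2)\le-y$. At $\lambda=\kappa\lambda_0$ this gives
$$\|\Theta-1\|\le\frac{3b}\kappa\le\frac12,\qquad\|\Theta-1\|_{\mathcal S_1}\le\frac{\operatorname{tr}\alpha^2}\kappa\le Cd .$$
Thus $|\det\Theta(\kappa\lambda_0)|\ge e^{-Cd}$.

Apply Lemma 4.1 to $\det\Theta(\kappa\,\cdot)$ with $t=C'd/\theta$ and $C'$ large. For $y\le0$ argue in the same way with $\widetilde M+2i$. For $|y|\ge\kappa$ use (4.5). We conclude that, for all $r$ outside a set of measure $2\theta\kappa/3$,
$$\sup_{y\in\mathbb R}\|\widetilde M(r+iy)^{-1}\|\le K:=e^{Cd/\theta}.\tag{4.6}$$
In particular $\|M^{-1}\|\le\kappa K$. Now (4.1) follows from (4.3)–(4.5).

**Step 3: A square function estimate.** Let $(a_j,e_j)$ be orthonormal eigenpairs of $A_1$. The measure $\nu:=\sum_j\|\alpha e_j\|^2\delta_{a_j}$ has mass at most $C\kappa d$. By the Hardy–Littlewood theorem, its maximal function at $r$ is at most $Cd/\theta$ outside a further set of measure $\theta\kappa/3$. We fix $r$ outside both exceptional sets. Then $r$ is not an eigenvalue of $A$.

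Put $s_j:=a_j-r$. For $u=\sum u_je_j$, the Cauchy–Schwarz inequality gives
$$\|\alpha G_1u\|^2\le\Big(\sum_j\frac{\|\alpha e_j\|^2}{|s_j|^{1/2}(s_j^2+y^2)^{1/2}}\Big)\Big(\sum_j\frac{|s_j|^{1/2}|u_j|^2}{(s_j^2+y^2)^{1/2}}\Big).$$
The kernel $|s|^{-1/2}(s^2+y^2)^{-1/2}$ is even, decreases in $|s|$, and has integral $C|y|^{-1/2}$. So the first factor is at most $C(d/\theta)|y|^{-1/2}$. Moreover, $\int|s|^{1/2}|y|^{-1/2}(s^2+y^2)^{-1/2}dy$ is finite and independent of $s\neq0$. Therefore
$$\int_{\mathbb R}\|\alpha G_1u\|^2dy=\int_{\mathbb R}\|\alpha G_1^*u\|^2dy\le\frac{Cd}\theta\|u\|^2.\tag{4.7}$$

**Step 4: Proof of (4.2).** The resolvent identities give
$$\alpha M^{-1}=(1-\widetilde M^{-1}\widetilde W)\,\alpha G_1,\qquad M^{-1}-G_1=-G_1\alpha\,\widetilde W(1-\widetilde M^{-1}\widetilde W)\,\alpha G_1 .$$
We estimate the contributions of the four blocks in (4.4).

By (4.6) and (4.7), the block $(1,1)$ contributes at most $CK(d/\theta)\|\Pi u\|\|\Pi v\|$.

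For the block $(2,1)$, we use $\|M^{-1}\Pi u\|\le2K\kappa^{1/2}\|\alpha G_1\Pi u\|$ when $|y|\le4b$, and (4.5) otherwise. With (4.3) and (4.7), its contribution is at most
$$C\Big(K(d/\theta)^{1/2}\kappa^{-1/2}+\frac{\log\kappa}\kappa\Big)\|\Pi u\|\|v\| .$$
The block $(1,2)$ is treated in the same way after taking adjoints.

By (4.3), (4.5) and $\|M^{-1}\|\le\kappa K$, the block $(2,2)$ contributes at most $CK\kappa^{-1}\|u\|\|v\|$. Adding the four bounds proves (4.2). ∎

### 4.3 The trace norm of the coupling

We return to the operators of Section 3. Let $\kappa\ge1$ and $h:=1/\kappa$.

For $a\in\{1,\epsilon,\mu,\epsilon\mu\}$, extend $a$ by zero and mollify it at scale $h$. Let $a_h$ be the product of the result with the cut-off $\min\{1,(\operatorname{dist}(\cdot,\mathbb R^2\setminus\Gamma)/h-1)_+\}$. Then $a_h$ is Lipschitz with compact support in $\Gamma$. The boundary layer of width $2h$ has area at most $Ch$. Hence the weight $w:=\sum_a(|a-a_h|+h|\nabla a_h|)$ on $\Gamma$ satisfies
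$$0\le w\le C,\qquad\int_\Gamma w\le C\rho(h).\tag{4.8}$$

The gradients of the eigenfunctions need not be bounded. The next lemma replaces such a bound.

**Lemma 4.3.** *We have $\sum_{\kappa_j\le4\kappa}\int_\Gamma w|\nabla\varphi_j|^2\le C\kappa^4\rho(h)$, and the same estimate holds for the $\psi_k$.*

*Proof.* Let $a=\epsilon$. Consider the vector-valued functions $\Phi:=(\varphi_j)$ and $F:=((\kappa_j^2+\kappa^2)\varphi_j)$, indexed by $\kappa_j\le4\kappa$. By (3.3), $|F|\le C\kappa^3$ in the Euclidean norm.

Extend $F$ by zero, and let $\Psi:=(-\Delta+\kappa^2)^{-1}F$ on $\mathbb R^2$. The convolution kernel has $L^1$ norm $\kappa^{-2}$, and its gradient has $L^1$ norm $C\kappa^{-1}$. Hence
$$\kappa|\Psi|+|\nabla\Psi|\le C\kappa^2 .$$

Let $\chi$ be the function $a_h$ belonging to the constant $1$, and set $Y:=\Phi-\chi\Psi$. We test the equation for $\Phi$ with $Y$, and the equation for $\Psi$ with $a_hY$. This gives
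$$\begin{aligned}\int_\Gamma a(|\nabla Y|^2+\kappa^2|Y|^2)=\int_\Gamma\Big(&(a-a_h)F\cdot Y+\big(a_h\nabla\Psi-a\nabla(\chi\Psi)\big):\nabla Y\\&+\nabla\Psi:(Y\otimes\nabla a_h)+\kappa^2(a_h-a\chi)\Psi\cdot Y\Big).\end{aligned}$$
The right-hand side is at most $C\kappa^2\int w(|\nabla Y|+\kappa|Y|)$. By (4.8), it follows that $\int|\nabla Y|^2\le C\kappa^4\rho(h)$.

Since $|\nabla(\chi\Psi)|\le C\kappa^2$, another use of (4.8) proves the claim. The proof for the $\psi_k$ is identical, with $a=\mu$. ∎

**Proposition 4.4.** *For $\Pi=1_{[\kappa/2,4\kappa]}(A)$ we have $\|\Pi B\Pi\|_{\mathcal S_1}\le C\kappa^2\rho(1/\kappa)$.*

*Proof.* Put $f:=\epsilon\mu$. In the basis (3.2), the operator $\Pi B\Pi$ has two non-zero blocks. Up to constant factors and transposition, both are equal to the matrix
$$c_{jk}=\frac1{\kappa_j\tilde\kappa_k}\int_\Gamma f\,\nabla\varphi_j\cdot R\nabla\psi_k,\qquad\kappa_j,\tilde\kappa_k\in[\kappa/2,4\kappa].$$
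We use the div–curl cancellation $\int\nabla(f_h\varphi_j)\cdot R\nabla\psi_k=0$. It gives
$$c_{jk}=\frac1{\kappa_j\tilde\kappa_k}\int_\Gamma\big((f-f_h)\nabla\varphi_j-\varphi_j\nabla f_h\big)\cdot R\nabla\psi_k .$$
The vector in brackets has modulus at most $w(|\nabla\varphi_j|+\kappa|\varphi_j|)$. Splitting $w=w^{1/2}w^{1/2}$ writes $(c_{jk})$ as a product of two Hilbert–Schmidt operators. Hence
$$\|(c_{jk})\|_{\mathcal S_1}\le\frac C{\kappa^2}\Big(\sum_j\int w(|\nabla\varphi_j|^2+\kappa^2|\varphi_j|^2)\Big)^{1/2}\Big(\sum_k\int w|\nabla\psi_k|^2\Big)^{1/2}.$$
Now apply Lemma 4.3, (3.3) and (4.8). ∎

## 5 Modal expansions

Fix $\kappa_0\ge10\max\{1,\|B\|\}$ with $\rho(1/\kappa_0)<1$. For a vertical line $\lambda=x+iy$ in the resolvent sets of $A$ and $A+B$, put
$$\Delta(x):=\frac1{2\pi}\int_{\mathbb R}\big((\lambda-A-B)^{-1}-(\lambda-A)^{-1}\big)\,dy .$$
The integrand is $O(y^{-2})$. Integrating over tall rectangles, we see that the Riesz projection of $D$ for a strip $x<\operatorname{Re}\lambda<x'$ with $x,x'\neq0$ is the restriction to $X$ of
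$$1_{(x,x')}(A)+\Delta(x')-\Delta(x).\tag{5.1}$$
From now on, $|u|_\kappa$ is defined with $|A|$ in place of $A$.

**Proposition 5.1.** *Let $\kappa\ge\kappa_0$, $\theta\in(0,1)$ and $\Lambda:=\exp(C\kappa\rho(1/\kappa)/\theta)$. There is a set $\mathcal G(\kappa,\theta)\subset(\kappa,2\kappa)$ of measure at least $(1-\theta)\kappa$ such that, for $r\in\mathcal G(\kappa,\theta)$,*
$$\|(D\mp r-iy)^{-1}\|\le\frac{\Lambda\kappa}{1+|y|},\qquad|\langle\Delta(\pm r)u,v\rangle|\le\Lambda|u|_\kappa|v|_\kappa,\qquad\|P_r\|\le C\Lambda .$$

*Proof.* By (3.3) and Proposition 4.4, Theorem 4.2 applies with $d\le C\kappa\rho(1/\kappa)$. The reflection $\sigma$ transfers its estimates from $r$ to $-r$. It remains to use Lemma 3.1 and (5.1). ∎

### 5.1 Bounded materials

**Theorem 5.2.** *Let $\epsilon,\mu\in L^\infty(\Gamma)$ be as in Section 2.1. There is a set $\mathcal G\subset(0,\infty)$ of asymptotic density one, depending only on the waveguide and on $\omega$, with the following property. For each bounded interval $I$ and each $\delta>0$ there is a constant $C_{I,\delta}$ such that*
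$$\|U(z)-P_rU(z)\|\le C_{I,\delta}\,e^{-(\operatorname{dist}(z,\partial I)-\delta)r}\,\|U\|_{L^2(I;X)}$$
*for all square integrable fields $U$ on $I$, all $r\in\mathcal G$, and all $z\in I$ with $\operatorname{dist}(z,\partial I)>\delta$.*

*Proof.* Let $\theta_n:=\rho(2^{-n}/\kappa_0)^{1/2}$, which tends to zero. Then $\mathcal G:=\bigcup_n\mathcal G(2^n\kappa_0,\theta_n)$ has density one. By Proposition 5.1,
$$\|(D\mp r-iy)^{-1}\|\le\frac{e^{o(r)}}{1+|y|},\qquad r\in\mathcal G.\tag{5.2}$$

Let $I=(z_1,z_2)$, and choose $\chi\in C_c^\infty(I)$ equal to one on $[z_1+\delta/2,z_2-\delta/2]$. Write $\chi'U=F_1+F_2$, with $F_j$ supported within distance $\delta/2$ of $z_j$. Let $\widehat F(\lambda):=\int e^{-\lambda s}F(s)\,ds$.

Lemma 3.2 gives $(\lambda-D)\widehat{\chi U}=\widehat F_1+\widehat F_2$. By Fourier inversion,
$$U(z)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=r}e^{\lambda z}(\lambda-D)^{-1}\big(\widehat F_1(\lambda)+\widehat F_2(\lambda)\big)\,d\lambda .$$
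The integral converges absolutely, by (5.2) and Plancherel's theorem. It therefore defines a continuous representative of $U$.

In the term with $\widehat F_1$ we move the contour to $\operatorname{Re}\lambda=-r$. The horizontal parts vanish in the limit, since $\widehat F_1$ is bounded on the strip and the resolvent is $O(1/|y|)$. The residues add up to
$$\int_{z_1}^{z_1+\delta/2}\chi'(s)\,e^{(z-s)D}P_rU(s)\,ds=P_rU(z).$$

Two integrals remain: that of $\widehat F_1$ over $\operatorname{Re}\lambda=-r$, and that of $\widehat F_2$ over $\operatorname{Re}\lambda=r$. By (5.2), the Cauchy–Schwarz inequality and Plancherel's theorem, each is at most
$$C_{I,\delta}\,e^{o(r)}e^{-(\operatorname{dist}(z,\partial I)-\delta/2)r}\|U\|_{L^2(I;X)}.$$
The factor $e^{o(r)}$ is absorbed by $e^{\delta r/2}$. ∎

Since $U-P_rU$ is again a field, the convergence also holds in $\mathbf H(\operatorname{curl}_3)$ on every strictly shorter cylinder.

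### 5.2 Materials of bounded variation

Choose any $r_n\in\mathcal G(2^n\kappa_0,1/2)$ for $n\ge0$, and put $Q_0:=P_{r_0}$. For $n\ge1$, let $Q_{\pm n}$ be the Riesz projection of $D$ for the wavenumbers with $r_{n-1}<\pm\operatorname{Im}\beta<r_n$. These projections have finite rank and annihilate each other, and $\sigma Q_n\sigma=Q_{-n}$.

We use the trace space $X^{-1/2}=\mathbf H_0^{-1/2}(\operatorname{curl})\times\mathbf H^{-1/2}(\operatorname{curl})$ from Appendix A.

**Theorem 5.3.** *Assume in addition that $\epsilon,\mu\in BV(\Gamma)$.*

1. *The modes form a Riesz basis with brackets of $Y=X$ and of $Y=X^{-1/2}$. That is, for every $U\in Y$ the series $\sum_{n\in\mathbb Z}Q_nU$ converges unconditionally to $U$, and*
$$C^{-1}\|U\|_Y^2\le\sum_{n\in\mathbb Z}\|Q_nU\|_Y^2\le C\|U\|_Y^2 .$$
2. *The $\mathbf E_T$-components of the spaces $\operatorname{ran}Q_n$, $n\ge0$, form a Riesz basis of subspaces of $\mathbf H_0(\operatorname{curl})$ and of $\mathbf H_0^{-1/2}(\operatorname{curl})$. The $\mathbf H_T$-components form one of $\mathbf H(\operatorname{curl})$ and of $\mathbf H^{-1/2}(\operatorname{curl})$.*

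*Proof.* **Step 1: The space $X$.** Now $\kappa\rho(1/\kappa)\le C$, so Proposition 5.1 holds with $\Lambda$ independent of $\kappa$. The dyadic windows have bounded overlap, and hence
$$\sum_{n\ge0}|u|_{2^n\kappa_0}^2\le C\|u\|^2 .$$
Consequently $\sum_n|\langle\Delta(\pm r_n)u,v\rangle|\le C\|u\|\|v\|$, and $\Delta(\pm r_n)\to0$ strongly.

By (5.1), we get $P_{r_n}\to1$ strongly in $X$, and
$$\sum_{n\in\mathbb Z}|\langle Q_nU,v\rangle|\le C\|U\|\|v\| .$$
So all finite sums $\sum\xi_nQ_n$ with $|\xi_n|\le1$ are uniformly bounded, and the ranges of the $Q_n$ span a dense subspace. This gives unconditional convergence. The two-sided estimate follows by averaging $\|\sum\pm Q_nU\|^2$ over the signs.

**Step 2: The trace space.** Lemma 3.3 gives $[Q_nU,U']=[U,Q_{-n}U']$. By Lemma A.1, the uniform bound and the convergence in every order carry over to $X^{-1/2}$. We then average over the signs as before.

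**Step 3: The components.** On pairs $(\mathbf E_T,\mathbf H_T)$, the reflection $\sigma$ acts as $\operatorname{diag}(1,-1)$. The projections $Q_0$ and $Q_n+Q_{-n}$ commute with $\sigma$, so they are block diagonal, and their blocks inherit part 1. Since $\sigma$ maps $\operatorname{ran}Q_n$ onto $\operatorname{ran}Q_{-n}$, the ranges of these blocks are the spaces named in part 2. ∎

### 5.3 The Calderón operator

The Calderón operator of [12] maps $\mathbf E_T(0)$ to $i\omega R\mathbf H_T(0)$ for outgoing fields in $\Gamma\times(0,\infty)$. Such fields satisfy the growth condition below.

**Corollary 5.4.** *Let $\epsilon,\mu\in BV(\Gamma)$. Let $U$ be a field on $(0,\infty)$ such that $\int_0^Z\|U\|^2dz$ is finite and grows at most polynomially in $Z$. Then $U=\sum_{n\ge0}Q_nU$ in $\mathbf H(\operatorname{curl}_3;\Gamma\times(0,Z))^2$ for every $Z$. Moreover,*
$$\mathbf H_T(0)=\big(Q_0U(0)\big)_{\mathbf H_T}+2\sum_{n\ge1}\big(Q_n(\mathbf E_T(0),0)\big)_{\mathbf H_T},$$
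*with unconditional convergence in $\mathbf H^{-1/2}(\operatorname{curl})$.*

*Proof.* For $n\ge1$, the function $Q_{-n}U$ is a finite sum of exponentially growing modes, so it vanishes. Theorem 5.3 and dominated convergence give the expansion in $L^2(0,Z;X)$. Maxwell's equations then give the convergence of the curls.

Finally, $2(\mathbf E_T(0),0)=U(0)+\sigma U(0)$ and $Q_n\sigma U(0)=\sigma Q_{-n}U(0)=0$. Hence $Q_nU(0)=2Q_n(\mathbf E_T(0),0)$ for $n\ge1$, and we apply Theorem 5.3 in $X^{-1/2}$. ∎

The radiation condition for the propagating modes enters only through the first term, which lies in a fixed finite-dimensional space.

**Remark 5.5.** We do not know whether Theorem 5.3 holds for all $L^\infty$ materials. For those, Proposition 5.1 gives only $\|P_r\|\le e^{o(r)}$ on $\mathcal G$. Complex-valued $\epsilon,\mu$ are not covered by our proofs.

## 6 Necessity of the brackets

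In this section $\Gamma$ is the unit disc with polar coordinates $(r,\phi)$, and $\omega\in\mathbb R\setminus\{0\}$ is fixed. For $0<a<b<1$ we take
$$\mu=1,\qquad\epsilon=6\ \text{ for }a<r<b,\qquad\epsilon=1\ \text{ otherwise}.$$

**Theorem 6.1.** *For all $(a,b)$ in a dense $G_\delta$ subset of $\{0<a<b<1\}$ the following holds.*

1. *Neither $X$ nor $X^{-1/2}$ has a Schauder basis of root vectors of $D$. Neither $\mathbf H_0(\operatorname{curl})$ nor $\mathbf H_0^{-1/2}(\operatorname{curl})$ has a Schauder basis of $\mathbf E_T$-components of root vectors.*
2. *There is a field $U$ on $\mathbb R$, decaying exponentially as $z\to+\infty$, such that $\sup_\lambda\|P^\lambda U(z)\|=\infty$ for every $z$.*

### 6.1 The dispersion relation

We look for eigenvectors with $E_N=e(r)e^{i\phi}$ and $H_N=h(r)e^{i\phi}$, where $\operatorname{Re}\lambda$ is large and $|\operatorname{Im}\lambda|\le1$. In each layer put $k^2=\lambda^2+\omega^2\epsilon$ and
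$$k^2\mathbf E_T=\lambda\nabla E_N-i\omega R\nabla H_N,\qquad k^2\mathbf H_T=\lambda\nabla H_N+i\omega\epsilon R\nabla E_N .$$
Then Maxwell's equations hold in the layer if $e,h$ solve Bessel's equation of order one with parameter $k$. The wall condition is $e(1)=h'(1)=0$.

Let the indices $0$ and $1$ refer to $\epsilon=1$ and $\epsilon=6$. Put $q:=k_0^2/k_1^2$ and $\gamma:=5\omega/k_1^2$. The tangential components are continuous at $r=a,b$ exactly when $e,h$ are continuous and
$$\frac{e_0'}\lambda=6q\frac{e_1'}\lambda-\frac{\gamma h}r,\qquad\frac{h_0'}\lambda=q\frac{h_1'}\lambda+\frac{\gamma e}r.\tag{6.1}$$

Start with $(e,h)=(c_e,c_h)\sqrt{\pi k_0/2}\,J_1(k_0r)$ in the core, and continue the solution through (6.1). Treat $\gamma$ as an independent parameter. The result is polynomial in $\gamma$, and (6.1) is invariant under $(e,h,\gamma)\mapsto(e,-h,-\gamma)$. Hence the map $(c_e,c_h)\mapsto(e(1),h'(1)/\lambda)$ has the form
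$$m=\begin{pmatrix}m_{11}&\gamma m_{12}\\\gamma m_{21}&m_{22}\end{pmatrix},$$
where the $m_{ij}$ are polynomials in $\gamma^2$. They are holomorphic in $\lambda$, real for real $\lambda$, and continuous in $(\lambda,a,b)$.

Let $V(\lambda)\in\mathbf L$ be the solution with $(c_e,c_h)=(\gamma m_{12},-m_{11})$. It is continuous in $(\lambda,a,b)$. If $\det m=0$, then $DV=\lambda V$.

We now compute the $m_{ij}$ up to errors $O(1/|\lambda|)$, locally uniformly in $(a,b)$. In the core, $\sqrt{\pi k_0r/2}\,J_1(k_0r)$ is asymptotic to $\cos(\lambda r-3\pi/4)$, together with its derivative. Across a layer of thickness $\ell$, the vectors $\sqrt r(e,e'/\lambda)$ and $\sqrt r(h,h'/\lambda)$ are multiplied by
$$\begin{pmatrix}\cos\lambda\ell&\sin\lambda\ell\\-\sin\lambda\ell&\cos\lambda\ell\end{pmatrix}+O(1/|\lambda|).$$
Put $\vartheta:=(\lambda a-3\pi/4,\ \lambda(b-a),\ \lambda(1-b))$, $c_j:=\cos\vartheta_j$ and $s_j:=\sin\vartheta_j$. Then $m_{ij}=m_{ij}^0+O(1/|\lambda|)$, where
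$$\begin{aligned}
m_{11}^0&=c_3\big(c_1c_2-\tfrac16s_1s_2\big)-s_3(6c_1s_2+s_1c_2),\\
m_{22}^0&=-\sin(\vartheta_1+\vartheta_2+\vartheta_3),\\
m_{12}^0&=\frac{c_1}a\big(\tfrac16c_3s_2+s_3c_2\big)-\frac{s_3}b\cos(\vartheta_1+\vartheta_2),\\
m_{21}^0&=-\frac{c_1}a\cos(\vartheta_2+\vartheta_3)+\frac{c_3}b\big(c_1c_2-\tfrac16s_1s_2\big).
\end{aligned}$$
The entries of $\vartheta^*:=(\arctan2,\,-\pi/4,\,-\arctan\frac13)$ add up to zero. At $\vartheta^*$ we compute
$$m_{11}^0=m_{22}^0=0,\qquad\nabla_\vartheta m_{11}^0=\big(\tfrac34,1,\tfrac43\big),\qquad m_{12}^0=\tfrac3{20}\Big(\frac2b-\frac1a\Big),\qquad m_{21}^0=\tfrac15\Big(\frac2b-\frac1a\Big).\tag{6.2}$$

### 6.2 Coalescing modes

For large $N$, let $\mathcal O_N$ be the set of $(a,b)$ for which $\det m$ has simple real zeros $N<\lambda<\lambda'$ with
$$\lambda'-\lambda<e^{-\lambda^2},\qquad\|V(\lambda)-V(\lambda')\|_{L^2}<e^{-\lambda^2}\|V(\lambda)_{\mathbf E_T}\|_{\mathbf H_0^{-1/2}(\operatorname{curl})}.\tag{6.3}$$

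**Lemma 6.2.** *The set $\mathcal O_N$ is open and dense.*

*Proof.* Simple real zeros persist under small changes of $(a,b)$. On the zero set of $\det m$ we have $\operatorname{curl}\mathbf E_T=i\omega H_N$, so there $\mathbf E_T$ is continuous in $\mathbf H_0(\operatorname{curl})$. Hence $\mathcal O_N$ is open.

For density, fix $(a_0,b_0)$ with $b_0\ne2a_0$, and let $\ell_n:=3\pi/4+2\pi n$. Choose $(a_n,b_n)\to(a_0,b_0)$ such that $\vartheta\equiv\vartheta^*$ modulo $2\pi$ at $\lambda=\ell_n$. This is possible because the third congruence follows from the first two.

Put $\lambda=\ell_n+\zeta$, $a=a_n$ and $b=b_n+x/\ell_n$, with $\zeta$ complex and $x$ real. Uniformly for $|\zeta|,|x|\le1$, the $m_{ij}$ converge to the functions $m^0_{ij}$ evaluated at
$$\vartheta^*+\zeta(a_0,b_0-a_0,1-b_0)+x(0,1,-1).$$
By (6.2), the limit of $m_{22}$ is $-\sin\zeta$, and that of $m_{11}$ is $c\zeta-x/3+O(|\zeta|^2+x^2)$ with $c>0$. The limit of $m_{12}m_{21}$ is positive at the origin.

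Choose $\eta>0$ small, then $x_0>0$ small, and then $n$ large. By Rouché's theorem, for $|x|\le x_0$ the functions $m_{11}$ and $m_{22}$ each have exactly one zero in $|\zeta|\le\eta$. These zeros $\zeta_e(x)$ and $\zeta_h(x)$ are simple, real, continuous in $x$, and of modulus less than $\eta/2$. Moreover, $\pm(\zeta_e-\zeta_h)(\pm x_0)\ge c'>0$, with $c'$ independent of $n$.

In this disc, $\det m=0$ is therefore equivalent to
$$(\zeta-\zeta_e)(\zeta-\zeta_h)+g(\zeta,x)=0,\qquad g:=-\gamma^2m_{12}m_{21}\frac{(\zeta-\zeta_e)(\zeta-\zeta_h)}{m_{11}m_{22}} .$$
The function $g$ is holomorphic in $\zeta$, uniformly $O(n^{-4})$, and positive for real $\zeta$. So there are exactly two roots, and they depend continuously on $x$. They are either real or conjugate to each other.

At $x=x_0$ the roots are real and distinct. At a point $x_1\in(-x_0,x_0)$ with $\zeta_e=\zeta_h$ they are not real. Let $x_*$ be the infimum of those $x$ for which the roots are real and distinct on $(x,x_0]$. Then $x_1<x_*<x_0$, and the roots coincide at $x_*$.

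As $x\downarrow x_*$, both $V(\lambda)$ and $V(\lambda')$ tend to one eigenvector $V_*$, which is non-zero because $\gamma m_{12}\neq0$. Its $\mathbf E_T$-component does not vanish. Otherwise $\sigma V_*=-V_*$, and $V_*$ would be an eigenvector for both $\lambda$ and $-\lambda$.

Thus (6.3) holds for $x$ slightly larger than $x_*$. Letting $n\to\infty$, we obtain points of $\mathcal O_N$ which converge to $(a_0,b_0)$. ∎

### 6.3 Proof of Theorem 6.1

By Baire's theorem, $\bigcap_N\mathcal O_N$ is a dense $G_\delta$ set. For $(a,b)$ in this set there are eigenvalues $\lambda_n<\lambda_n'$ with $\lambda_{n+1}>\lambda_n+2$, and eigenvectors $V_n,V_n'$, which satisfy (6.3). We scale each pair so that $\|V_n\|=1$.

*Part 1.* On $X$ and $X^{-1/2}$ we consider $P^{\lambda_n}$. On the two electric spaces we consider the electric block of $P^{\lambda_n}+P^{-\lambda_n}$. These projections are bounded by Lemmas 3.3 and A.1. They map $V_n-V_n'$ to $V_n$, or do so for the $\mathbf E_T$-components. By (6.3), their norms are at least $ce^{\lambda_n^2}$.

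Suppose that one of the four spaces had a Schauder basis of the stated kind. Each of these projections would fix or annihilate every basis vector. By Lemma 3.1, it would then be a sum of at most $C\lambda_n^3$ coordinate projections. Coordinate projections are uniformly bounded, so this is a contradiction.

*Part 2.* Set
$$U(z):=\sum_ne^{\lambda_n^2/2}\,\sigma\big(e^{-\lambda_nz}V_n-e^{-\lambda_n'z}V_n'\big).$$
By (6.3), the series converges in $X$, locally uniformly on $\mathbb R$. Its sum is a field which decays exponentially as $z\to+\infty$. However, for every $z$,
$$\|P^{-\lambda_n}U(z)\|=e^{\lambda_n^2/2-\lambda_nz}\to\infty .\qquad∎$$

## Appendix A Tangential trace spaces

We let $\mathbf H^{-1/2}(\operatorname{curl})$ be the space of tangential traces on $\Gamma\times\{0\}$ of $\mathbf H(\operatorname{curl}_3;\Gamma\times(0,\infty))$. We let $\mathbf H_0^{-1/2}(\operatorname{curl})$ be the space of traces of those elements whose tangential trace vanishes on the lateral wall. Both carry the quotient norm. For intrinsic descriptions see [6] and [12, Appendix A]. The second space is the domain of the Calderón operator in [12].

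Let $X^{-1}$ be the dual of $X$. We embed $\mathbf L^2\times\mathbf L^2$ into it by $U\mapsto[U,\cdot\,]$. The form is non-degenerate and $X$ is reflexive, so $X$ is dense in $X^{-1}$. By the Riesz representation theorem, each element of $X^{-1}$ can be written as
$$U'\mapsto[(\mathbf f,\mathbf g),U']-\int_\Gamma\big(p\operatorname{curl}\mathbf H_T'+q\operatorname{curl}\mathbf E_T'\big),$$
with $\mathbf f,\mathbf g,p,q$ in $L^2$ depending linearly and boundedly on that element.

Let $(\mathbf E_T,\mathbf H_T)\in L^2(0,\infty;X)$. Its $z$-derivative is such a functional exactly when
$$\partial_z\mathbf E_T-\nabla p=\mathbf f\ \text{ in }\mathbb R^2\times(0,\infty),\qquad\partial_z\mathbf H_T-\nabla q=\mathbf g\ \text{ in }\Gamma\times(0,\infty),$$
with zero extensions in the first equation. This follows from the density of $C^\infty(\overline\Gamma)^2$ in $\mathbf H(\operatorname{curl})$ and of $C_c^\infty(\Gamma)^2$ in $\mathbf H_0(\operatorname{curl})$.

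By (2.1), these equations say that $(\mathbf E_T,p)$ and $(\mathbf H_T,q)$ lie in $\mathbf H(\operatorname{curl}_3)$, the first with the wall condition. Hence, up to equivalence of norms, $X^{-1/2}$ is the space of values at $z=0$ of
$$\mathcal W:=L^2(0,\infty;X)\cap H^1(0,\infty;X^{-1}),$$
with the quotient norm. This is the trace method of interpolation [5, Ch. 3]. In particular, $X$ embeds continuously into $X^{-1/2}$.

**Lemma A.1.** *Let $T,T'$ be bounded operators on $X$ with $[TU,U']=[U,T'U']$. Then $T$ extends to $X^{-1/2}$, with norm at most $C\max\{\|T\|,\|T'\|\}$. If $(T_k,T_k')$ is a bounded sequence of such pairs and $T_k\to1$ strongly in $X$, then $T_k\to1$ strongly in $X^{-1/2}$.*

*Proof.* The dual operator of $T'$ extends $T$ to $X^{-1}$. So $T$ acts boundedly on $\mathcal W$, pointwise in $z$, and hence on the values at $z=0$.

The $T_k$ converge strongly in $X^{-1}$ by density, and in $\mathcal W$ by dominated convergence. Evaluating at $z=0$ gives the claim. ∎

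## References

[1] M. S. Agranovich, Elliptic operators on closed manifolds, in *Partial Differential Equations VI*, Encyclopaedia Math. Sci. 63, Springer, 1994.

[2] P. Auscher, A. Axelsson, A. McIntosh, Solvability of elliptic systems with square integrable boundary data, *Ark. Mat.* 48 (2010), 253–287.

[3] A. N. Bogolyubov, A. L. Delitsyn, M. D. Malykh, On the root vectors of a cylindrical waveguide, *Comput. Math. Math. Phys.* 41 (2001), 121–124.

[4] A. N. Bogolyubov, A. L. Delitsyn, A. G. Sveshnikov, On the completeness of the set of eigen- and associated functions of a waveguide, *Comput. Math. Math. Phys.* 38 (1998), 1815–1823.

[5] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.

[6] A. Buffa, M. Costabel, D. Sheen, On traces for H(curl, Ω) in Lipschitz domains, *J. Math. Anal. Appl.* 276 (2002), 845–867.

[7] M. Cessenat, *Mathematical Methods in Electromagnetism*, World Scientific, 1996.

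[8] M. Costabel, A. McIntosh, On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains, *Math. Z.* 265 (2010), 297–320.

[9] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[10] A. L. Delitsyn, An approach to the completeness of normal waves in a waveguide with magnetodielectric filling, *Differ. Equ.* 36 (2000), 695–700.

[11] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[12] M. Halla, The Calderón operator for time-harmonic Maxwell's equations in closed waveguides, arXiv preprint, October 2026.

[13] M. Halla, P. Monk, On the analysis of waveguide modes in an electromagnetic transmission line, arXiv:2302.11994.

[14] P. E. Krasnushkin, E. I. Moiseev, *Dokl. Akad. Nauk SSSR* 264 (1982), 1123–1127.

[15] A. S. Markus, *Introduction to the Spectral Theory of Polynomial Operator Pencils*, Amer. Math. Soc., 1988.

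[16] B. Mityagin, P. Siegl, Riesz property in the case of multiple eigenvalues, arXiv:2605.04659.

[17] Yu. Shestopalov, Yu. Smirnov, Eigenwaves in waveguides with dielectric inclusions: completeness, *Appl. Anal.* 93 (2014), 1824–1845.

[18] A. A. Shkalikov, Perturbations of self-adjoint and normal operators with discrete spectrum, *Russian Math. Surveys* 71 (2016), 907–964.

[19] G. I. Veselov, P. E. Krasnushkin, Dispersion properties of a two-layer screened round waveguide and complex waves in it, *Dokl. Akad. Nauk SSSR* 260 (1981), 576–579.

[20] V. F. Veselov, S. N. Naboko, The determinant of the characteristic function and the singular spectrum of a nonselfadjoint operator, *Math. USSR-Sb.* 57 (1987), 21–41.
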